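\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of the structure theorem for homology $d$-manifolds with $g_2=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule

\begin{abstract}
The number $g_2$ measures how far a triangulated manifold is from having the fewest edges allowed by the lower bound theorem. Basak and Sarkar proved that a prime homology $d$-manifold with $d\geq4$ and $g_2=3$ is a sphere arising from one of five constructions. We give a short proof of this theorem and show that two of the five constructions suffice. The main step is an inequality for the stresses on the stars of two non-adjacent vertices. It makes the classification for $g_2=2$ unnecessary and reduces the problem to a count of edges.
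\end{abstract}

\noindent{\small{\em MSC 2020\,:} Primary 05E45; Secondary 52C25, 57Q15.}

\section{Introduction}

For a $d$-dimensional simplicial complex $\D$ with $f_0$ vertices and $f_1$ edges, put
\[
g_2(\D)=f_1-(d+1)f_0+\binom{d+2}{2}.
\]
In dimension three, Walkup \cite{Walkup} showed that $g_2\geq 0$ for every closed connected triangulated manifold, and that $g_2\leq9$ occurs only for the sphere. Kalai \cite{Kalai} interpreted $g_2$ as the dimension of a space of stresses, and proved in every dimension $d\geq 3$ that the manifolds with $g_2=0$ are the stacked spheres. Fogelsanger \cite{Fogelsanger} and Tay \cite{Tay} extended these results to normal pseudomanifolds.

The next values of $g_2$ are studied through {\em prime} complexes. These are the pure $d$-dimensional complexes that contain every $d$-simplex whose boundary they contain. Nevo and Novinsky settled the case $g_2=1$.

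\begin{Proposition}[{\cite[Theorem 1.3]{NN}}]\label{NN}
Let $n\geq3$, and let $L$ be a prime homology $n$-sphere with $g_2(L)=1$. Then either $L=\p\s\star\p\tau$, where $\s$ and $\tau$ are simplices with at least three vertices each, or $L=C\star\p\s$, where $C$ is a cycle of length at least four and $\s$ is an $(n-1)$-simplex.
\end{Proposition}

Zheng \cite{Zheng} classified the homology manifolds with $g_2=2$. Building on her work, Basak and Sarkar obtained the following theorem. (In \cite{BS4} they also treat $g_2\leq5$ in dimension four, with a longer list of operations.) Throughout, homology manifolds are connected.

\begin{Theorem}[{\cite[Theorem 1.6]{BS}}]\label{BS}
A prime homology $d$-manifold $\D$ with $d\geq4$ and $g_2(\D)=3$ is a triangulated sphere, and at least one of the following holds:
\begin{enumerate}[$(i)$]
\item a bistellar $1$-move and an edge contraction produce $\D$ from a triangulated $d$-sphere with $g_2=2$;
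\item $d\geq5$, and $\D$ is a join of three boundaries of simplices, each simplex of dimension at least two;
\item repeated one-vertex suspensions produce $\D$ from a cyclic $m$-sphere with $m+4$ vertices, where $m\geq5$ is odd;
\item an edge expansion produces $\D$ from a triangulated $d$-sphere with $g_2\leq2$;
\item a generalized bistellar $1$-move produces $\D$ from a triangulated $d$-sphere with $g_2\leq2$.
\end{enumerate}
\end{Theorem}

The proof in \cite{BS} examines each vertex link permitted by the classifications for $g_2=1$ and $g_2=2$. It also uses a Macaulay-type bound on $g_3$, McMullen's formula for the $g$-numbers of links, and the classification of pseudomanifolds with $d+4$ vertices \cite{BD98}. Of these tools we keep only Proposition \ref{NN}. We prove the following statement.

\begin{Theorem}\label{main}
Let $d\geq3$. Every homology $d$-manifold $\D$ with $g_2(\D)\leq3$ is a PL sphere. Suppose in addition that $d\geq4$, and that $\D$ is prime and is not the boundary of a simplex.
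\begin{enumerate}[$(a)$]
\item If some vertex link is not prime, then a bistellar $1$-move followed by an edge contraction produces $\D$ from a PL $d$-sphere with $g_2=g_2(\D)-1$.
\item If all vertex links are prime, then an edge expansion produces $\D$ from a PL $d$-sphere with $g_2<g_2(\D)$.
\end{enumerate}
\end{Theorem}

For $g_2(\D)=3$, parts $(a)$ and $(b)$ give alternatives $(i)$ and $(iv)$, respectively. Thus Theorem \ref{main} implies Theorem \ref{BS}, and alternatives $(ii)$, $(iii)$ and $(v)$ may be dropped.

Several ideas come from earlier work. The retriangulation in $(a)$ goes back to Swartz \cite{Swartz08}, and it is used in the same way in \cite{Zheng,BS}. Edge contraction is combined with Proposition \ref{NN} in \cite{Swartz14,BS}. Stresses on the stars of non-adjacent vertices are compared in \cite{NN,Zheng}, and, for independent sets, by Chudnovsky and Nevo \cite{CN} and Novik and Zheng \cite{NZ}. Those arguments gain one stress from each additional vertex. Our Lemma \ref{twostars} gains two when the link has $g_2\geq2$, and this is what removes the case analysis.

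Section 2 collects definitions and standard tools. Section 3 proves Theorem \ref{main}.

\section{Preliminaries}

\subsection{Homology manifolds}

Complexes are finite, and we identify a face with its set of vertices. Juxtaposition, as in $uv$ or $u\s$, denotes union. We write $V(\D)$ for the vertex set, $\D[W]$ for the subcomplex induced on $W$, $\p\s$ for the complex of proper subsets of $\s$, and $\star$ for the join. Links and stars are denoted by $\lk$ and $\st$, and are taken in $\D$ unless a subscript says otherwise. A {\em missing face} is a minimal subset of $V(\D)$ that is not a face. It is a {\em missing facet} if its dimension equals $\dim\D$. Thus prime means having no missing facet.

Fix a coefficient field. A {\em homology $d$-sphere} is a $d$-dimensional complex in which the link of each face $\s$, including $\s=\emptyset$, has the homology of a sphere of dimension $d-|\s|$. A {\em homology $d$-manifold} is a connected complex whose vertex links are homology $(d-1)$-spheres. It is a {\em combinatorial manifold} if these links are PL spheres.

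We use the following standard facts. In a homology $d$-manifold each $(d-1)$-face lies in exactly two facets, and no proper subcomplex is a homology $d$-manifold. A homology $2$-sphere is a triangulated $2$-sphere. A homology $n$-sphere has at least $n+2$ vertices, with equality only for the boundary of a simplex. By Alexander duality, deleting the vertices of a nonempty face from a homology sphere leaves an acyclic complex. For the basic facts on PL balls and spheres see \cite[Chapter 3]{RS}.

\begin{Lemma}\label{simplex}
If a prime homology $d$-manifold $\D$, $d\geq3$, has a vertex whose link is the boundary of a simplex, then $\D$ is the boundary of a simplex.
\end{Lemma}

\begin{proof}
If $\lk v=\p\tau$, then $\tau\in\D$ because $\D$ is prime. So $\D$ contains $\p(v\tau)$, and hence equals it.
\end{proof}

\subsection{Rigidity and stresses}

Let $K$ be a complex. A map $p:V(K)\to\mathbb{R}^n$ is {\em generic} if its coordinates are algebraically independent over $\mathbb{Q}$. A {\em stress} is a real function $\omega$ on the edges of $K$ such that
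\[
\sum_{y:\,xy\in K}\omega(xy)\,\bigl(p(x)-p(y)\bigr)=0\qquad\text{for every vertex }x.
\]
The stresses form a vector space $\cS(K,p)$. Extension by zero identifies the stress space of a subcomplex with a subspace of $\cS(K,p)$. A complex $K$ with at least $n$ vertices is {\em generically $n$-rigid} if, for generic $p$,
\[
\dim\cS(K,p)=f_1(K)-nf_0(K)+\binom{n+1}{2}.
\]
This property survives the addition of edges between existing vertices. Also, the cone over a generically $n$-rigid complex is generically $(n+1)$-rigid \cite{Whiteley}.

\begin{Proposition}[\cite{Kalai}; see also \cite{Fogelsanger,Tay}]\label{LBT}
A homology $d$-manifold $\D$ with $d\geq3$ is generically $(d+1)$-rigid, so $g_2(\D)\geq0$. If $g_2(\D)=0$, then $\D$ is a stacked sphere. In particular, if $\D$ is prime and $g_2(\D)=0$, then $\D$ is the boundary of a simplex.
\end{Proposition}

Let $\D$ be a homology $d$-manifold with $d\geq4$. For a vertex $u$, let $c(u)$ be the number of edges of $\D$ that have both ends in $\lk u$ but do not belong to $\lk u$. Let $p:V(\D)\to\mathbb{R}^{d+1}$ be generic, and let $p'$ consist of its first $d$ coordinates. The facts above give
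\begin{equation}\label{dims}
\begin{gathered}
\dim\cS(\D,p)=g_2(\D),\qquad \dim\cS(\lk u,p')=\dim\cS(\st u,p)=g_2(\lk u),\\
\dim\cS(\D[V(\st u)],p)=g_2(\lk u)+c(u).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{onestar}
g_2(\lk u)+c(u)\leq g_2(\D).
\end{equation}

The next lemma is a very small case of Green's hyperplane restriction theorem \cite{Green}. We prove it directly.

\begin{Lemma}\label{matrices}
If $P$ and $Q$ are linearly independent real symmetric matrices, then $Pz$ and $Qz$ are linearly independent for some vector $z$.
\end{Lemma}

\begin{proof}
Suppose that $Pz\wedge Qz=0$ for all $z$. Choose $x$ with $x^{T}Px\neq0$. After subtracting a multiple of $P$ from $Q$, we may assume that $Qx=0$. For any $y$ we then have
\[
0=P(x+y)\wedge Q(x+y)=Px\wedge Qy,
\]
so $Qy=\mu Px$ for some $\mu$. Now $\mu\,x^{T}Px=x^{T}Qy=(Qx)^{T}y=0$, so $Qy=0$. Hence $Q=0$, a contradiction.
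\end{proof}

\subsection{Structural tools}

\begin{Proposition}[\cite{Walkup,BD08,NS}]\label{cut}
Let $d\geq3$, and let $\tau$ be a missing facet of a homology $d$-manifold $\D$. Cut $\D$ along $\p\tau$ and fill each of the two copies of $\p\tau$ with a $d$-simplex. The result is either a single homology $d$-manifold $\D_0$, or a disjoint union of two homology $d$-manifolds $\D_1$ and $\D_2$.
\end{Proposition}

Cutting adds $d+1$ vertices and $\binom{d+1}{2}$ edges. In the first case, therefore, $g_2(\D)=g_2(\D_0)+\binom{d+2}{2}\geq10$. So if $g_2(\D)\leq3$, then $\D$ is the connected sum $\D_1\#\D_2$ along $\tau$. Here $g_2(\D)=g_2(\D_1)+g_2(\D_2)$, and each $\D_i$ has fewer vertices than $\D$.

\begin{Definition}
Let $w$ be a vertex of a combinatorial $d$-manifold. Suppose that $\lk w=D_1\cup D_2$, where $D_1$ and $D_2$ are PL $(d-1)$-balls that meet exactly in their common boundary $S$. An {\em edge expansion} replaces $\st w$ by
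\[
B=(u\star D_1)\cup(uv\star S)\cup(v\star D_2),
\]
where $u$ and $v$ are new vertices. The inverse operation is the {\em contraction} of the edge $uv$.
\end{Definition}

The complex $B$ is the union of the PL $d$-balls $u\star(D_1\cup(v\star S))$ and $v\star D_2$. They meet in the $(d-1)$-ball $v\star S$, which lies in the boundary of both. So $B$ is a PL ball with boundary $D_1\cup D_2$, and exchanging $B$ with the cone over its boundary preserves the PL type. An expansion adds one vertex and $f_0(S)+1$ edges. Thus
\begin{equation}\label{expansion}
\text{an edge expansion increases $g_2$ by $f_0(S)-d$.}
\end{equation}

\begin{Definition}
Suppose that $\lk uv=\p\tau$, where $\tau$ is a $(d-1)$-simplex that is not in $\D$. The {\em bistellar $(d-1)$-move} replaces $uv\star\p\tau$ by $\p(uv)\star\tau$. Its inverse is a {\em bistellar $1$-move}.
\end{Definition}

Both moves preserve the PL type. For $d\geq3$, the $(d-1)$-move deletes the edge $uv$ and makes no other change to the graph, so it lowers $g_2$ by one.

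An edge is {\em admissible} if it lies in no missing face. If an edge $uv$ lies in a missing face $F$, then $F\setminus\{u\}$ is a face of $\D$ and a missing face of $\lk u$. This gives a test:
\begin{equation}\label{test}
\text{$uv$ is admissible if no missing face of $\lk u$ containing $v$ is a face of $\D$.}
\end{equation}

\begin{Lemma}\label{contract}
If $uv$ is an admissible edge of a combinatorial $d$-manifold $\D$, then $\D$ is an edge expansion, with $S=\lk uv$, of a combinatorial manifold PL homeomorphic to $\D$.
\end{Lemma}

\begin{proof}
Delete $v$ from $\lk u$ and $u$ from $\lk v$. This leaves PL balls $D_1$ and $D_2$, each with boundary $S$. If some $\gamma\in D_1\cap D_2$ were not in $S$, then $uv\gamma$ would contain a missing face, and that face would contain both $u$ and $v$. Hence $D_1\cap D_2=S$. So $\st u\cup\st v$ is the ball $B$ above, and we replace it by the cone over its boundary.
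\end{proof}

\section{Proof of the Main Theorem}

The heart of the proof is Theorem \ref{edge}, which finds an admissible edge when $\D$ and all its vertex links are prime. It rests on three independent lemmas. Lemma \ref{twostars} constrains non-adjacent vertices, Lemma \ref{outside} concerns a vertex whose link is a join of two boundaries of simplices, and Lemma \ref{few} treats manifolds with $d+4$ vertices.

\begin{Lemma}\label{twostars}
Let $u$ and $w$ be distinct non-adjacent vertices of a homology $d$-manifold $\D$, where $d\geq4$. Then
\[
g_2(\D)\ \geq\ g_2(\lk u)+c(u)+\min\{2,\,g_2(\lk w)\}.
\]
\end{Lemma}

\begin{proof}
Put $L=\lk w$ and $m=\min\{2,g_2(L)\}$, and let $p$ and $p'$ be as in \eqref{dims}. Consider the subspaces $\cS(\D[V(\st u)],p)$ and $\cS(\st w,p)$ of $\cS(\D,p)$. A stress in both vanishes on every edge at $w$, since $w\notin V(\st u)$. It therefore lies in $\cS(L,p)$. By \eqref{dims},
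\[
g_2(\D)\geq g_2(\lk u)+c(u)+g_2(L)-\dim\cS(L,p).
\]
It remains to show that $\dim\cS(L,p)\leq g_2(L)-m$.

Identify each $\omega\in\cS(L,p')$ with the symmetric matrix $\Omega$ defined by
\[
(\Omega z)_x=\sum_{y:\,xy\in L}\omega(xy)(z_x-z_y),\qquad z\in\mathbb{R}^{V(L)}.
\]
Let $\zeta\in\mathbb{R}^{V(L)}$ be the vector of last coordinates of $p$. Then $\cS(L,p)$ is the kernel of the map $\Omega\mapsto\Omega\zeta$ on the $g_2(L)$-dimensional space $\cS(L,p')$. We need this map to have rank at least $m$, and we may assume that $m\geq1$.

The equations defining $\cS(L,p')$ have coefficients in the field $E$ generated by the coordinates of $p'$. So we can choose linearly independent $\Omega_1,\dots,\Omega_m\in\cS(L,p')$ with entries in $E$. The vectors $\Omega_1z,\dots,\Omega_mz$ are independent for some $z$: this is clear for $m=1$, and is Lemma \ref{matrices} for $m=2$. Thus some $m\times m$ minor of these vectors is a nonzero polynomial in $z$ over $E$. It does not vanish at $\zeta$, whose entries are algebraically independent over $E$.
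\end{proof}

\begin{Lemma}\label{outside}
Let $u$ be a vertex of a homology manifold $\D$ with $\lk u=\p\s\star\p\tau$, where $|\s|,|\tau|\geq3$. If $\s$ and $\tau$ are both faces of $\D$, then $\lk\s$ has at least three vertices, and none of them lies in $\st u$.
\end{Lemma}

\begin{proof}
The homology sphere $\lk\s$ has dimension $|\tau|-2\geq1$, so it has at least three vertices. The vertex $u$ is not among them, because $\s\notin\lk u$.

Suppose that some $y\in\tau$ lies in $\lk\s$, and put $\rho=\tau\setminus\{y\}$. The homology sphere $\Sigma=\lk y$ contains $\s$ and $\rho$, and $\lk_\Sigma u=\p\s\star\p\rho$. Deleting the vertices of $\s$ from $\Sigma$ leaves an acyclic complex $X$ with $\rho\in X$ and $\st_Xu=u\star\p\rho$. So $X$ contains the sphere $\p(u\rho)$. The facets of this sphere that contain $u$ are maximal faces of $X$. Hence its fundamental cycle is not a boundary in $X$, a contradiction.
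\end{proof}

The next lemma could be deduced from the classification in \cite{BD98}. We give a direct proof. The triple systems that appear in it are those classified by Frankl and F\"uredi \cite{FF}, and their theorem suggested the argument.

\begin{Lemma}\label{few}
For $d\geq3$, every homology $d$-manifold $\D$ with $d+4$ vertices has an admissible edge.
\end{Lemma}

\begin{proof}
Call a $3$-subset of $V=V(\D)$ a {\em cofacet} if its complement is a facet. A set is a face exactly when its complement contains a cofacet. Since each $(d-1)$-face lies in two facets, each $4$-subset of $V$ contains zero or two cofacets. Fix a vertex $u$, and define a graph $H$ on $V\setminus\{u\}$ by setting $a\sim b$ when $uab$ is a cofacet. The $4$-subsets containing $u$ show that $H$ has no triangle, and that
\begin{equation}\label{parity}
\text{three vertices of $H$ form a cofacet if and only if they span exactly one edge.}
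\end{equation}

No induced subgraph of $H$ consists of two disjoint edges, since its four vertices would contain four cofacets. Nor does $H$ have an induced $5$-cycle. Indeed, such a cycle together with $u$ would give a $6$-set $W$ containing ten cofacets, five with $u$ and five without. Then $V\setminus W$ would be a face with $d-2\geq1$ vertices, and its link would be a $2$-sphere with ten triangles and at most six vertices. But such a sphere has at most eight triangles.

Let $v$ be a vertex of maximum degree in $H$, and let $N$ be its set of neighbors. We claim that every edge of $H$ has exactly one end in $N$. No edge has both ends in $N$, as there is no triangle. Suppose that $a\sim b$ with $a,b\notin N$; then $a,b\neq v$. For each $x\in N$, the disjoint edges $vx$ and $ab$ are joined by an edge, so $x$ is adjacent to exactly one of $a$ and $b$. Neither $a$ nor $b$ is adjacent to all of $N$, since it would then have larger degree than $v$. So there are distinct $x,y\in N$ with $x\sim a$ and $y\sim b$. Then $v,x,a,b,y$ is a $5$-cycle, and it is induced because $H$ has no triangle. This contradiction proves the claim.

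Now suppose that a missing face $F$ contains $u$ and $v$, and put $X=V\setminus F$. Then $X$ contains no cofacet, while $X\cup\{u\}$ and $X\cup\{v\}$ each contain one. The first of these gives $a,b\in X$ with $a\sim b$, say $a\in N$ and $b\notin N$. The second gives $x,y\in X$ such that $v,x,y$ span exactly one edge. This edge is not $xy$, since one end of $xy$ would then be adjacent to $v$. So we may assume that $x\in N$, $y\notin N$ and $x\not\sim y$. By \eqref{parity}, no three vertices of $X$ span exactly one edge; that is, $\not\sim$ is transitive on $X$. This contradicts
\[
a\not\sim x\not\sim y\not\sim b,\qquad a\sim b.
\]
Thus $uv$ lies in no missing face. In particular it is an edge of $\D$, and it is admissible.
\end{proof}

\begin{Theorem}\label{edge}
Let $d\geq4$, and let $\D$ be a prime homology $d$-manifold with $g_2(\D)\leq3$ whose vertex links are all prime. If $\D$ is not the boundary of a simplex, then it has an admissible edge.
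\end{Theorem}

\begin{proof}
Suppose that no edge is admissible. By Lemma \ref{simplex} and Proposition \ref{LBT}, every vertex link has $g_2\geq1$. Put $V=V(\D)$ and
\[
T=\{u\in V:\ g_2(\lk u)=1\text{ and }c(u)\leq1\}.
\]

\medskip
\noindent\textbf{Claim 1:} Any two vertices outside $T$ are adjacent.

\smallskip
Let $u$ and $w$ be non-adjacent, with $g_2(\lk u)\leq g_2(\lk w)$. If $g_2(\lk u)\geq2$, then Lemma \ref{twostars} gives $g_2(\D)\geq4$. So $g_2(\lk u)=1$, and the same lemma gives $c(u)\leq1$. Hence $u\in T$.

\medskip
\noindent\textbf{Claim 2:} If $u\in T$, then $u$ has exactly $d+2$ neighbors, none of them lies in $T$, and $f_0(\D)\geq d+6$.

\smallskip
Apply Proposition \ref{NN} to $\lk u$. Suppose that $\lk u=C\star\p\s$ with $C$ of length at least four. At most one diagonal of $C$ is an edge of $\D$, so some vertex $v$ of $C$ lies on no such diagonal. The missing faces of $\lk u$ containing $v$ are diagonals of $C$. Hence $uv$ is admissible by \eqref{test}, contrary to our assumption.

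So $\lk u=\p\s\star\p\tau$ with $|\s|,|\tau|\geq3$, and $u$ has $|\s|+|\tau|=d+2$ neighbors. The only missing faces of $\lk u$ are $\s$ and $\tau$. By \eqref{test} again, both are faces of $\D$. By Lemma \ref{outside}, each of $\lk\s$ and $\lk\tau$ has at least three vertices outside $\st u$. Thus $f_0(\D)\geq d+6$. Moreover, each neighbor of $u$ is adjacent to the other $d+2$ vertices of $\st u$ and to a vertex outside $\st u$. We have just shown that vertices of $T$ have degree $d+2$, so no neighbor of $u$ lies in $T$. This proves Claim 2.

\medskip
Write $|T|=t$ and $|V\setminus T|=d+2+k$. Then $k\geq0$; this is clear if $t=0$, and follows from Claim 2 otherwise. The two claims determine the number of edges, and we obtain
\[
g_2(\D)=\binom{d+2+k}{2}+t(d+2)-(d+1)(d+2+k+t)+\binom{d+2}{2}=\binom{k+1}{2}+t.
\]
Hence $k+t\leq3$, that is, $f_0(\D)\leq d+5$. By Claim 2, $T$ is empty. Every vertex $u$ then has $g_2(\lk u)+c(u)\geq2$, so \eqref{onestar} gives
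\[
2\leq g_2(\D)=\binom{k+1}{2}\leq3.
\]
Thus $k=2$ and $f_0(\D)=d+4$. Lemma \ref{few} now provides an admissible edge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the triple $(d,g_2(\D),f_0(\D))$, ordered lexicographically. For $d=3$, the complex $\D$ is a closed triangulated $3$-manifold with $g_2\leq9$. It is a sphere by \cite{Walkup}, and every triangulated $3$-sphere is a PL sphere \cite{Moise}.

Let $d\geq4$. By \eqref{onestar} and induction, all vertex links are PL spheres, so $\D$ is a combinatorial manifold. If $\D$ is not prime, then $\D=\D_1\#\D_2$ by Proposition \ref{cut} and the count following it. Both summands are PL spheres by induction, and hence so is $\D$. The boundary of a simplex is also a PL sphere. So assume that $\D$ is prime and is not the boundary of a simplex. In each of the cases $(a)$ and $(b)$ we construct a combinatorial manifold $\D'$ that is PL homeomorphic to $\D$, has smaller $g_2$, and is related to $\D$ as stated. By induction $\D'$ is a PL sphere, and therefore so is $\D$.

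\smallskip
$(a)$ Let $\tau$ be a missing facet of $\lk w$. Then $\tau\notin\D$, since otherwise $w\tau$ would be a missing facet of $\D$. As $g_2(\lk w)\leq3$, Proposition \ref{cut} shows that $\lk w$ is a connected sum $L_1\#L_2$ along $\tau$, with $g_2(L_i)\leq3$. By induction, $L_1$ and $L_2$ are PL spheres. So $D_i=L_i\setminus\{\tau\}$ are PL balls with union $\lk w$, meeting in their common boundary $S=\p\tau$. Perform the corresponding edge expansion at $w$. Since $f_0(S)=d$, this leaves $g_2$ unchanged by \eqref{expansion}. The new edge has link $\p\tau$, and $\tau$ is still not a face. A bistellar $(d-1)$-move therefore gives a complex $\D'$ with $g_2(\D')=g_2(\D)-1$. Reversing the two steps, we recover $\D$ from $\D'$ by a bistellar $1$-move and an edge contraction.

\smallskip
$(b)$ By Theorem \ref{edge}, $\D$ has an admissible edge $uv$. By Lemma \ref{contract}, $\D$ is an edge expansion of some $\D'$, with $S=\lk uv$. If $S$ were the boundary of a simplex, then Lemma \ref{simplex}, applied first to $\lk u$ and then to $\D$, would show that $\D$ is one too. So the $(d-2)$-sphere $S$ has more than $d$ vertices, and $g_2(\D')<g_2(\D)$ by \eqref{expansion}.
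\end{proof}

The same induction gives a way to generate all of these manifolds.

\begin{Corollary}
For $d\geq4$, every homology $d$-manifold with $g_2\leq3$ can be built from boundaries of $(d+1)$-simplices by connected sums and the operations in parts $(a)$ and $(b)$ of Theorem \ref{main}.
\end{Corollary}

\begin{Remark}
The spheres in alternatives $(ii)$ and $(iii)$ of Theorem \ref{BS} have $d+4$ vertices, so Lemma \ref{few} explains why they are edge expansions. Basak and Sarkar also prove a companion result for prime normal pseudomanifolds with prime vertex links, which we do not reprove here. Its additional examples are iterated one-vertex suspensions of the real projective plane on six or seven vertices. In our argument, such singular examples are excluded by the $5$-cycle step in Lemma \ref{few} and by Alexander duality in Lemma \ref{outside}.
\end{Remark}

\end{document}
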